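# The Furuta–Ohta invariant of a finite order mapping torus: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruberman and Saveliev proved that the Furuta–Ohta invariant of the mapping torus of a finite order diffeomorphism of a homology sphere equals the equivariant Casson invariant. We give a short proof based on one elementary identity for gradient flows. Applied to the Chern–Simons functional, the identity matches the two moduli spaces. Applied to quadratic functions, it matches their non-degeneracy conditions and their signs. The proof has no case distinctions.

## 1. Introduction

Let $\Sigma$ be an oriented integral homology 3-sphere, and let $\tau$ be an orientation preserving diffeomorphism of $\Sigma$ of finite order $n$. The mapping torus
$$X=(\mathbb R\times\Sigma)\,/\,(t,x)\sim(t+1,\tau x)$$
has orientation $dt\wedge \mathrm{vol}_\Sigma$ and homology orientation $[dt]$. The Furuta–Ohta invariant $\lambda_{FO}(X)$ counts irreducible instantons on the trivial $SU(2)$ bundle over $X$. The equivariant Casson invariant $\lambda^\tau(\Sigma)$ counts $\tau$-invariant classes of irreducible flat connections on $\Sigma$.

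**Theorem** (Ruberman–Saveliev [RS1, Theorem 1.1]). $\ \lambda_{FO}(X)=\lambda^\tau(\Sigma)$.

### Previous proofs

The invariant $\lambda_{FO}$ comes from [FO]. The invariant $\lambda^\tau$ was defined in [CS] for cyclic branched covers and in [RS1] for free actions. The original proof of the theorem occupies Sections 2, 3 and 5 of [RS1], and is surveyed in [RS2].

Lin, Ruberman and Saveliev [LRS1, LRS2] extended that method to branched covers which are rational homology spheres. Ma [M] computed $\lambda_{FO}$ for those mapping tori independently, from a surgery formula. Together with the formula for $\lambda^\tau$ in [CS], this gives a second proof in the branched case. It requires the analysis of instantons on manifolds with a $T^3$ end. I know of no earlier proof simpler than the original one.

### What is new

Let $x(t)$, $0\le t\le1$, be a path in an affine space with an inner product. If a function $\Phi$ satisfies $\Phi(x(0))=\Phi(x(1))$, then
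$$
\int_0^1|\pm\dot x-\nabla\Phi(x)|^2\,dt=\int_0^1|\dot x|^2\,dt+\int_0^1|\nabla\Phi(x)|^2\,dt, \tag{$\star$}
$$
because the cross term is $\mp2\int_0^1\frac{d}{dt}\Phi(x(t))\,dt=0$.

We deduce the theorem from $(\star)$. The main saving is in the signs. For quadratic $\Phi$, the identity shows that the four-dimensional operator is, up to sign, the three-dimensional equivariant operator plus an invertible direct summand. This holds along the whole path used to define the signs, so no eigenvalue crossing has to be located, made generic or evaluated.

| Task | In [RS1] | Here |
|---|---|---|
| Match the solutions | Flat case (§3.1), then a perturbed Chern–Weil computation (§5.3) | $(\star)$ for Chern–Simons |
| Match non-degeneracy | Leray–Serre spectral sequence (§3.2), then eigenfunction expansions (§5.3) | $(\star)$ for a quadratic function |
| Match the signs | Resonance operators, generic crossings and eigenfunction expansions (§§3.3–3.6, 5.4) | The same quadratic identity |
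| Find constant lifts | Classification of bundles on the quotient orbifold, in two cases (§2) | A nowhere zero section |
| Show $\lambda^\tau$ is independent of choices | [CS] in one case, Boyer–Nicas type invariants (§7) in the other | A consequence of the proof |

The proof also covers actions that are neither free nor branched over a single knot, which the case division in [RS1, §2] omits. An example is the order six subgroup of the circle acting on $\Sigma(2,3,5)$.

The plan of finding a sign preserving two-to-one correspondence, and the choice of perturbation on $X$, are due to [RS1]. The gradient flow description of instantons and its energy identity are standard in Floer theory [F, D2]. The finite-dimensional model is the computation of the degree of a periodic problem from the degree of its vector field [CMZ].

Section 2 recalls the definitions, and Section 3 is the proof. Section 4 checks that the choices required to define $\lambda^\tau$ can always be made. We assume standard elliptic theory and the existence of the invariant $\lambda_{FO}$. Section 4 also uses Smith's theorem and the usual compactness theorem for perturbed flat connections. We quote no result about mapping tori or equivariant gauge theory.

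## 2. Definitions

Fix a $\tau$-invariant metric on $\Sigma$ and give $X$ the local product metric. Use the inner product $-\operatorname{tr}(\xi\xi')$ on $\mathfrak{su}(2)$. A connection is *irreducible* if its stabilizer in the gauge group is $\{\pm1\}$. By elliptic regularity, solutions of the equations below may be taken smooth. Throughout, $\delta>0$ is a small number. We write the perturbed equations with the signs of [RS2].

### 2.1 The relative sign of two operators

Let $D_0,D_1$ be invertible operators between real Hilbert spaces, with $D_1-D_0$ compact. Their determinant lines are canonically oriented. Put $\varepsilon(D_0,D_1)=1$ if these orientations agree under transport along the segment from $D_0$ to $D_1$, and $-1$ otherwise. This is the orientation transport, or parity [FPR]. It is unchanged if both operators are composed with the same isomorphism. Its basic properties are:

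* **(a)** $\varepsilon(D_0,D_2)=\varepsilon(D_0,D_1)\,\varepsilon(D_1,D_2)$.
* **(b)** A direct summand which is invertible along the whole segment may be discarded. In particular, $\varepsilon=1$ for a segment of invertible operators.
* **(c)** In finite dimensions, $\varepsilon(D_0,D_1)=\operatorname{sign}\det(D_0^{-1}D_1)$.

We recall the well-known relation to spectral flow.

**Lemma 1.** *If $L_0,L_1$ are invertible self-adjoint operators with compact resolvent and $B=L_1-L_0$ is bounded, then $\varepsilon(L_0,L_1)=(-1)^{\operatorname{sf}(L_0,L_1)}$.*

*Proof.* Let $\pi$ be the spectral projection of $L_0$ for $[-N,N]$. As $N\to\infty$, we have $\pi B\pi\to B$ in norm as operators from the domain of $L_0$, because that domain embeds compactly. So for large $N$, replacing $L_1$ by $L_0+\pi B\pi$ changes neither side. The segment is now constant on $\ker\pi$. On the finite-dimensional space $\operatorname{im}\pi$, both sides equal $\operatorname{sign}\det(L_0^{-1}L_1)$. ∎

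### 2.2 The equivariant Casson invariant

Let $P=\Sigma\times SU(2)$, with product connection $\theta$. A *lift* is a bundle automorphism $T$ of $P$ covering $\tau$. The lifts preserving $\theta$ are the *constant lifts*
$$T_u(x,y)=(\tau x,uy),\qquad u\in SU(2).$$
Let $\mathcal B^\tau$ be the set of gauge classes of irreducible connections $\alpha$ such that $T^*\alpha=\alpha$ for some lift $T$. By irreducibility, $\alpha$ determines $T$ up to sign, and $T^n=\pm1$. After a gauge transformation we may assume that $T=T_u$ (Lemma 2).

Choose oriented solid tori $\gamma_j:S^1\times D^2\hookrightarrow\Sigma$, $1\le j\le m$, whose $mn$ translates $\tau^k\gamma_j$ are disjoint. Choose a bump 2-form $\eta$ of integral one on $D^2$, and smooth functions $f_j:[-2,2]\to\mathbb R$. The *perturbation*
$$h(\alpha)=\sum_{j,k}\int_{z\in D^2} f_j\big(\operatorname{tr}\operatorname{hol}_\alpha(\tau^k\gamma_j(S^1\times z))\big)\,\eta$$
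is invariant under gauge transformations and under all lifts. Its $L^2$ gradient vanishes outside the solid tori, and on $\tau^k\gamma_j$ it is
$$\nabla h(\alpha)=f_j'(\operatorname{tr}H)\,H_0\otimes *\eta. \tag{1}$$
Here $H(x)$ is the holonomy around the circle through $x$, based at $x$, and $H_0$ is its trace-free part. The Hessian of $h$ is symmetric and bounded on $L^2$.

We always take $h$ *small*: once the solid tori are fixed, the $f_j$ are small in $C^3$. Every reducible solution of $*F_\alpha=\nabla h(\alpha)$ is then gauge equivalent to $\theta$ (Lemma 3). Set
$$\mathcal R^\tau_h=\{[\alpha]\in\mathcal B^\tau : *F_\alpha=\nabla h(\alpha)\}.$$

On $\Omega=(\Omega^0\oplus\Omega^1)(\Sigma;\mathfrak{su}(2))$ consider the self-adjoint operators
$$K=\begin{pmatrix}0&d^*\\ d&-*d\end{pmatrix},\qquad
K_\alpha=\begin{pmatrix}0&d_\alpha^*\\ d_\alpha&-*d_\alpha+\operatorname{Hess}_\alpha h\end{pmatrix}.$$
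If an operator $L$ commutes with $T_u^*$, write $L^u$ for its restriction to the $T_u^*$-invariant forms.

Represent each point of $\mathcal R_h^\tau$ by a connection $\alpha$ fixed by some $T_u$. Call $h$ *regular* if all the operators $K_\alpha^u$ are invertible. Such $h$ exist (Lemma 4). For small regular $h$, define
$$\lambda^\tau(\Sigma)=\frac12\sum_{[\alpha]\in\mathcal R^\tau_h}(-1)^{\mu(\alpha)},\qquad \mu(\alpha)=\operatorname{sf}(K^u+\delta,\;K^u_\alpha). \tag{2}$$
Thus $\mu(\alpha)$ is the equivariant spectral flow from $\theta$ to $\alpha$. (Including the small term $\operatorname{Hess}_\theta h$ at the initial point changes nothing, since it vanishes on $\ker K$.) We do not assume that (2) is independent of the choices made.

### 2.3 The Furuta–Ohta invariant

An *admissible perturbation* on $X$ is a finite sum $\sigma(A)$ of terms
$$f'(\operatorname{tr}H)\,H_0\otimes\nu,$$
supported in disjoint embedded copies of $S^1\times N^3$. Here $H$ is the holonomy of $A$ around the $S^1$ factor, and $\nu$ is a real self-dual 2-form. ([RS1] also asks that $f'(\pm2)=0$. The reader may impose this on all $f$ and $f_j$; the perturbations of Lemma 4 satisfy it.)

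Let $\mathcal M_\sigma$ be the set of gauge classes of irreducible solutions of $F_A^+=\sigma(A)$ on the trivial bundle. It is *non-degenerate* if
$$D_A=d_A^*\oplus(d_A^+-d\sigma_A):L^2_1\to L^2$$
is invertible at each of its points.

Let $D=d^*\oplus d^+$ be the unperturbed operator of the product connection. Its kernel is $\mathfrak{su}(2)\,dt$, and its cokernel is the space $\mathfrak{su}(2)$ of constant functions. The homology orientation identifies them by $J(\xi\,dt)=\xi$, and so orients $\det D$. Extend $J$ by zero on $(\ker D)^\perp$. Transporting this orientation to $D_A$ gives
$$\operatorname{sign}(A)=\varepsilon(D+\delta J,\;D_A).$$
By Donaldson's orientability theorem [D1], this sign does not depend on the trivialization of the bundle.

If $\sigma$ is small and admissible and $\mathcal M_\sigma$ is non-degenerate, then $\mathcal M_\sigma$ is finite, and
$$\lambda_{FO}(X)=\frac14\sum_{[A]\in\mathcal M_\sigma}\operatorname{sign}(A) \tag{3}$$
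is independent of $\sigma$ and of the metric. This is the invariant of [FO], as normalized in [RS1, §4].

## 3. Proof of the theorem

Fix a small regular $h$. Define a perturbation on $X$ slice by slice:
$$\sigma(A)=\big(dt\wedge\nabla h(A|_{t\times\Sigma})\big)^+.$$
This is well defined because $h$ is invariant under gauge transformations and lifts. The solid torus $\gamma_j$ sweeps out an embedded copy of $S^1\times D^2\times(\mathbb R/n\mathbb Z)$ in $X$. So by (1), $\sigma$ is small and admissible, with $\nu=(dt\wedge*\eta)^+$.

### Step 1. There is a two-to-one map $\mathcal M_\sigma\to\mathcal R_h^\tau$

Pull an $SU(2)$ connection $A$ on $X$ back to $\mathbb R\times\Sigma$, and trivialize by parallel transport in $t$. It becomes a path $\alpha(t)$ of connections on $P$. The deck transformation becomes $(t,p)\mapsto(t+1,Tp)$ for a lift $T$, and
$$T^*\alpha(t+1)=\alpha(t).$$
Conversely, any such pair $(T,\alpha(\cdot))$ defines a bundle $P_T$ over $X$ with a connection. Isomorphisms between pairs are the $t$-independent gauge transformations $g$, acting by $(T,\alpha)\mapsto(g^{-1}Tg,\,g^*\alpha)$.

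Let $\operatorname{cs}$ be the real-valued Chern–Simons function on connections on $P$, normalized so that $\nabla\operatorname{cs}(\alpha)=*F_\alpha$. Put $\Phi=h-\operatorname{cs}$. From $F_A=dt\wedge\dot\alpha+F_\alpha$ we get
$$F_A^+-\sigma(A)=\big(dt\wedge(\dot\alpha-\nabla\Phi(\alpha))\big)^+$$
and
$$\operatorname{cs}(\alpha(0))-\operatorname{cs}(\alpha(1))=\tfrac12\int_X\operatorname{tr}(F_A\wedge F_A)=4\pi^2c_2(P_T)[X].$$
Also $h(\alpha(0))=h(\alpha(1))$. Since $c_2$ classifies $SU(2)$ bundles on $X$, the bundle $P_T$ is trivial exactly when $\Phi(\alpha(0))=\Phi(\alpha(1))$.

By $(\star)$, the solutions on trivial bundles are therefore exactly the pairs $(T,\alpha)$ with
$$\alpha\text{ constant in }t,\qquad \nabla\Phi(\alpha)=0,\qquad T^*\alpha=\alpha.$$

If $\alpha$ is irreducible, so is $A$. If $\alpha$ is reducible, the pair is isomorphic to some $(T_u,\theta)$. A circle subgroup containing $u$ stabilizes this pair, so $A$ is reducible.

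Finally, an irreducible $\alpha$ with $[\alpha]\in\mathcal R_h^\tau$ is fixed by exactly two lifts $\pm T$. The pairs $(T,\alpha)$ and $(-T,\alpha)$ are not isomorphic, because the stabilizer of $\alpha$ is central. Hence exactly two points of $\mathcal M_\sigma$ lie over each point of $\mathcal R^\tau_h$. They have the form $(T_{\pm u},\alpha)$.

### Step 2. $\mathcal M_\sigma$ is non-degenerate

Let $v\in SU(2)$, and consider paths $w=(\phi,b):\mathbb R\to\Omega$ with $T_v^*w(t+1)=w(t)$. Identify such a path with the 1-form $\phi\,dt+b$ on $X$, and also with the element $(-\phi,(dt\wedge b)^+)$ of $\Omega^0\oplus\Omega^2_+$. In both cases the coefficients lie in $\operatorname{ad}P_{T_v}$. For a constant pair $A=(T_v,\alpha)$,
$$d_A^*(\phi\,dt+b)=-\dot\phi+d_\alpha^*b,\qquad
d_A^+(\phi\,dt+b)=\big(dt\wedge(\dot b-d_\alpha\phi+*d_\alpha b)\big)^+.$$
Thus $D_A=\partial_t-K_\alpha$. Likewise $D=\partial_t-K$ on $P_{T_1}=X\times SU(2)$.

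Now let $L$ be any operator that commutes with $T_v^*$ and differs from $K$ by an $L^2$-bounded symmetric operator. Then $\partial_t-L:L^2_1\to L^2$ is Fredholm, being an $L^2$-bounded perturbation of an elliptic operator on $X$. Its cokernel is the kernel of $-\partial_t-L$.

The function $w\mapsto\frac12\langle Lw,w\rangle$ on $\Omega$ is $T_v^*$-invariant, and its gradient is $L$. So $(\star)$ gives
$$\|(\pm\partial_t-L)w\|^2=\|\dot w\|^2+\|Lw\|^2$$
for smooth $w$, and by density for all $w\in L^2_1$. Consequently
$$\ker(\partial_t-L)=\operatorname{coker}(\partial_t-L)=\ker L^v\qquad\text{on }P_{T_v}, \tag{4}$$
where elements of $\ker L^v$ are regarded as constant paths.

At a point $A=(T_u,\alpha)$ of $\mathcal M_\sigma$, take $v=u$ and $L=K_\alpha$. Since $h$ is regular, (4) says that $D_A$ is invertible.

### Step 3. The signs agree

Fix a point $A=(T_u,\alpha)$ of $\mathcal M_\sigma$. Let $L_s$, $0\le s\le1$, be the segment from $L_0=K+\delta$ to $L_1=K_\alpha$. Since $L_0$ is invertible, (4) shows that $\partial_t-L_0$ is invertible on $P_{T_v}$ for every $v$.

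We first move the reference operator $D+\delta J$ through invertible operators.

* In our identifications, $J=-1$ on $\ker D=\operatorname{coker}D$, and $D$ is invertible on the orthogonal complement. So the segment from $D+\delta J$ to $D-\delta=\partial_t-L_0$ on $P_{T_1}$ consists of invertible operators. (Thus $D-\delta$ is positively oriented, as in [RS1, §3.6].)
* Write $u=e^\xi$, and trivialize $P_{T_u}$ by the gauge transformation $e^{t\xi}$. Then $\partial_t-L_0$ on $P_{T_u}$ becomes $\partial_t+\operatorname{ad}\xi-L_0$ on $P_{T_1}$. Each operator $\partial_t+r\operatorname{ad}\xi-L_0$, $0\le r\le1$, is invertible, since it arises in the same way from $v=e^{r\xi}$.

By (a) and (b), it follows that
$$\operatorname{sign}(A)=\varepsilon(\partial_t-L_0,\;\partial_t-L_1)\qquad\text{on }P_{T_u}.$$

Since $T_u^n=\pm1$, the paths $w$ have period $n$. The orthogonal projection $w\mapsto\frac1n\int_0^nw\,dt$ splits them into constant paths and paths of mean zero. It commutes with every $\partial_t-L_s$. On the constant paths, $\partial_t-L_s$ equals $-L_s^u$. On the paths of mean zero, it is invertible for every $s$, by (4). Discarding this summand and using Lemma 1, we obtain
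$$\operatorname{sign}(A)=\varepsilon(-L_0^u,-L_1^u)=\varepsilon(L_0^u,L_1^u)=(-1)^{\mu(\alpha)}.$$

The lifts $T_u$ and $T_{-u}$ act identically on $\Omega$, so both points over $[\alpha]$ have this sign. By (2) and (3),
$$\lambda_{FO}(X)=\frac14\sum_{[\alpha]\in\mathcal R^\tau_h}2\,(-1)^{\mu(\alpha)}=\lambda^\tau(\Sigma).\qquad∎$$

In particular, the sum (2) is finite, and it is independent of the metric, the perturbation and the constant lifts.

## 4. The choices in the definition of $\lambda^\tau$

Definition (2) presupposes three facts about $\Sigma$, none of which involves $X$. We prove them here for an arbitrary finite order $\tau$.

Let $G=\langle\tau\rangle$. The stabilizer of a point acts on the tangent space as a cyclic group of rotations. So the points with nontrivial stabilizer form a disjoint union $C$ of circles $C_i$, and the stabilizer $G_i$ is constant along $C_i$.

**Lemma 2.** *Every lift $T$ with $T^n=\pm1$ is conjugate to a constant lift by a gauge transformation.*

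*Proof.* For each $\zeta\in U(1)$ with $\zeta^n=T^n$, the map $\zeta^{-1}T$ generates an action of $G$ on $E=\Sigma\times\mathbb C^2$. It suffices to find $\zeta$ for which $E$ has a nowhere zero invariant section $s$. Indeed, $s/|s|$ is then the first column of a map $g:\Sigma\to SU(2)$, and $g^{-1}Tg=T_u$ with $u=\operatorname{diag}(\zeta,\bar\zeta)$.

Smith's theorem [B, Chapter III] says that the fixed set of a group of prime order $p$ acting on a mod $p$ homology sphere is empty or a mod $p$ homology sphere. Here it is therefore at most one circle. Since $G$ has at most one subgroup of each order, the orders $|G_i|$ are pairwise coprime.

Start with any $\zeta$, and choose for each $i$ a character of $G_i$ occurring in $E|_{C_i}$. By the Chinese remainder theorem, these are the restrictions of one character $\chi$ of $G$. Replace $\zeta$ by $\zeta\chi(\tau)$. Now each $G_i$ fixes a subbundle of $E|_{C_i}$ of real rank at least two.

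These subbundles descend to the 1-manifold $C/G$, where they have a nowhere zero section. Pull it back to $C$, extend it to $\Sigma$, and average over $G$. The result is an invariant section with no zeros near $C$. Away from $C$, the quotient $E/G$ is a bundle of real rank four over a 3-manifold. So a small perturbation removes the remaining zeros. ∎

**Lemma 3.** *For small $h$, every reducible solution of $*F_\alpha=\nabla h(\alpha)$ is gauge equivalent to $\theta$.*

*Proof.* Since $H^2(\Sigma;\mathbb Z)=0$, we may write $\alpha=\theta+\operatorname{diag}(ia,-ia)$, where $a$ is a real coclosed 1-form. In (1), $|H_0|$ is at most a constant times $|\oint a|$. So the equation and the Cauchy–Schwarz inequality give
$$\|da\|\le \kappa\,\max_j\|f_j'\|_{C^0}\,\|a\|,$$
with $\kappa$ independent of the $f_j$. Since $b_1(\Sigma)=0$, we also have $\|a\|\le \kappa'\|da\|$. Hence $a=0$ when the $f_j$ are small. ∎

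**Lemma 4.** *For suitable solid tori, there are arbitrarily small regular perturbations.*

*Proof.* We use the standard, non-equivariant compactness theorem for homology spheres (see [T] and [D2, §5.5]): for fixed perturbations $h_1,\dots,h_m$ and small $c_0\ge0$, the pairs $([\alpha],c)$ with $\alpha$ irreducible, $|c|\le c_0$ and
$$*F_\alpha=\sum_j c_j\nabla h_j(\alpha) \tag{5}$$
form a compact set.

We first recall why traces detect $H^1(\Sigma;\operatorname{ad}\alpha)$ at an irreducible flat connection. Let $\rho:\pi_1\Sigma\to SU(2)\subset\mathbb H$ be its holonomy. Let $z$ be a cocycle along which all traces have zero derivative, and put $\partial g=z(g)\rho(g)$. Extend $\rho$ and $\partial$ linearly to $\mathbb R[\pi_1\Sigma]$. Then $\rho$ maps onto $\mathbb H$, the map $\partial$ satisfies the Leibniz rule, and $\operatorname{tr}\circ\,\partial=0$. If $\rho(k)=0$, then
$$0=\operatorname{tr}\partial(kg)=\operatorname{tr}\big(\partial(k)\rho(g)\big)\quad\text{for all }g,$$
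so $\partial k=0$. Thus $\partial$ descends to a derivation of $\mathbb H$. Every such derivation is inner, so $z$ is a coboundary.

By compactness, the traces along finitely many loops $\ell_1,\dots,\ell_m$ detect all nonzero harmonic 1-forms at all irreducible flat connections. This property depends only on the homotopy classes of the loops. So we may assume that they miss $C$ and project to disjoint embedded circles in $(\Sigma\setminus C)/G$. Thicken them to solid tori with disjoint translates. Let $h_j$ be the perturbation supported on the orbit of the $j$-th torus, with function $f(x)=12x-x^3$.

Let $\alpha$ be irreducible, flat and fixed by $T_u$. Then the unperturbed $\ker K_\alpha^u$ consists of the invariant harmonic 1-forms $b$. Write $q_j$ for the trace of the holonomy along $\ell_j$. For such $b$, all $n$ translates contribute equally, so
$$dh_j(b)=n\,f'(q_j(\alpha))\,dq_j(b).$$
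The factor $f'(q_j)$ vanishes only where $q_j=\pm2$, and there $dq_j$ vanishes too. Hence the $dh_j$ span the dual of $\ker K^u_\alpha$.

The space $\mathcal B^\tau$ is a Hilbert manifold, with charts the invariant parts of Coulomb slices. On it, the linearization of (5) in $\alpha$ is Fredholm, with kernel and cokernel $\ker K_\alpha^u$. We have just shown that (5), as an equation on $\mathcal B^\tau\times\mathbb R^m$, is transverse along $c=0$. By compactness it is transverse for all small $c$, and its solutions form an $m$-manifold. By Sard's theorem, the projection of this manifold to $\mathbb R^m$ has arbitrarily small regular values $c$. For these, $h=\sum c_jh_j$ is regular. ∎
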